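\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\trunk}{trunk}

\begin{document}

\title[Satellite knots]{Bridge Numbers, Trunks and Widths of Satellite Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a satellite knot with nontrivial companion $J$ and a pattern
of index $k$. We sharpen Schubert's inequality $b(K)\geq k\cdot b(J)$ to
an equality $b(K)=\beta_{b(J)}$, where $\beta_1,\beta_2,\dots$ are
invariants of the pattern alone. We also show that the two conjectured
extensions of the inequality, $w(K)\geq k^2\cdot w(J)$ for width and
$\trunk(K)\geq k\cdot\trunk(J)$ for trunk, are false for every $k\geq2$.
\end{abstract}

\maketitle

Schubert \cite{S} showed that $b(K)\geq k\cdot b(J)$ when $K$ is a
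satellite of a nontrivial knot $J$ with index, or wrapping number, $k$.
For $k=1$ he found the exact value, $b(J\#L)=b(J)+b(L)-1$. Schultens
\cite{Sch} gave a short proof of both statements by simplifying the
foliation that a height function induces on the companion torus.
Taniyama \cite{Ta} used her argument to obtain $b(K)\geq 2b(J)+1$ for
certain patterns of index two, and Taylor and Tomova \cite{TT} proved a
version of the inequality for genus one bridge number.

Theorem \ref{bridge} gives the exact value of $b(K)$ for every pattern.
It contains both of Schubert's statements and determines when his
inequality is an equality. It also shows that $b(K)$ depends on the
companion only through $b(J)$, and not at all on the framing. The proof
starts from Schultens' normal form for the companion torus.

Zupan \cite{Z} conjectured that the inequality extends to Gabai's width
\cite{G}, in the form $w(K)\geq k^2\cdot w(J)$. Guo and Li proved this
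with the winding number in place of $k$ \cite{GL1}, and for Whitehead
doubles \cite{GL2}. Kavi, Wu and Li conjectured that Ozawa's trunk
\cite{O} satisfies $\trunk(K)\geq k\cdot\trunk(J)$. They proved this with
either the winding number or $k/2$ in place of $k$, and Pan \cite{P}
obtained a bound in terms of the Thurston norm. The two statements are
Conjectures 1 and 2 of \cite{KWL}. Theorem \ref{false} disproves both.

In our examples one strand of $J$ is forced to run past a thick level.
Two of the $k$ corresponding strands of $K$ are replaced by a pair of
lassos, and neither lasso reaches that level. The zigzag that makes this
possible resembles the one in the examples of Scharlemann and Thompson
\cite{ST}. The use of high distance tangles to control all positions of
a knot follows Blair and Tomova \cite{BT} and Blair and Zupan \cite{BZ}.
Lemmas \ref{barrier} and \ref{span} adapt the sweepout arguments of
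Bachman and Schleimer \cite{BS}, Johnson \cite{J}, and Johnson and Tomova
\cite{JT}.

\vspace{2mm}

Throughout, $h:S^3\to\mathbf R$ is a height function with level spheres
$S_t=h^{-1}(t)$. A position of a knot is an isotopic copy on which $h$ is
Morse with distinct critical values.

\begin{defn}
Given a position of $K$, choose one regular level between each two
consecutive critical values and count the points of $K$ on it. The
largest of these counts is the trunk of the position, and their sum is
its width. The \underline{trunk} $\trunk(K)$, the \underline{width}
$w(K)$ and the \underline{bridge number} $b(K)$ are the least trunk,
width and number of maxima among all positions.
\end{defn}

\begin{defn}
A \underline{pattern} $(\hat V,L)$ is a knot $L$ in an unknotted solid
torus $\hat V$. Its \underline{index} $k$ is the least number of points
in which $L$ meets a meridian disk. We assume $k\geq1$. The image of $L$
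under any homeomorphism from $\hat V$ to a solid torus $V$ with core $J$
is a \underline{satellite} with \underline{companion} $J$.
\end{defn}

\begin{defn}
For a tangle $\tau$ in a $3$-ball, let $c(\tau)$ be the least number of
critical points of the radial function on $\tau$. The minimum is over
all identifications with the round ball for which $\tau$ misses the
center and this function is Morse. For a pattern $(\hat V,L)$ and
$n\geq1$, set
$$\beta_n=\beta_n(\hat V,L)=
\min\ \tfrac12\bigl(c(\tau_1)+\dots+c(\tau_{2n})\bigr),$$
where the minimum is over all ways to cut $(\hat V,L)$ into tangles
$\tau_1,\dots,\tau_{2n}$ along $2n$ disjoint meridian disks.
\end{defn}

Note that $c(\tau)$ is at least the number of arcs of $\tau$, with
equality exactly when $\tau$ is trivial.

\begin{defn}
The standard arch is a thin tube about a planar arc that has one critical
point and has both ends on one level. Its two level end disks are its
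\underline{feet}. An \underline{arch} is a ball in $S^3$ diffeomorphic
to the standard arch by a map that preserves the foliation by components
of level sets.
\end{defn}

\begin{rem}\label{normal}
We use the following result of Schultens \cite[Lemmas 2 and 3, Remark
2]{Sch}. If $J$ is nontrivial, then $(V,K)$ can be isotoped so that $K$
has $b(K)$ maxima and level meridian disks cut $V$ into vertical
cylinders and balls, one ball for each maximum or minimum of
$\partial V$, whose level sections are disks. Dividing the cylinders
among the balls, we see that $V$ is a union of $2m$ arches glued along
their feet. The core of $V$ then has a position with $m$ maxima, so
$m\geq b(J)$.
\end{rem}

\begin{lem}\label{arch}
(The Arch Lemma) Let $\tau$ be a tangle in an arch $E$ with endpoints in
the feet. The least number of critical points of $h$ on a tangle
isotopic to $\tau$ rel $\partial E$ is $c(\tau)$.
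\end{lem}

\begin{proof}
We may take $E$ to be standard, with feet on $S_t$ and lying in the ball
$U=\{h\geq t\}$. The side of $E$ is an annulus parallel into
$\partial U$, so $(U,\tau)$ is homeomorphic to $(E,\tau)$. Since $h$ is a
radial function on $U$, there are at least $c(\tau)$ critical points.

Conversely, realize $c(\tau)$ in the round ball. Remove a small central
ball and a thin cone about a radius that misses the tangle. This leaves a
copy of $\tau$ in a cylinder $E_0=D^2\times I$, with endpoints on the base
and $c(\tau)$ critical points of the height. Place $E_0$ upright just
beneath the top of $E$, where the level sections of $E$ are single disks.
Join its endpoints to those of $\tau$ by monotone arcs. These arcs form a
spherical braid in $E-E_0\cong S^2\times I$. Hence the new tangle is
homeomorphic to $\tau$, and we may assume that the homeomorphism
preserves orientation. Up to isotopy rel $\partial E$, the two tangles
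then differ by a spherical braid in this collar. Every spherical braid is
represented by a braid in a disk, and that braid can be inserted below
$E_0$ without creating critical points.
\end{proof}

\begin{lem}\label{merge}
For every pattern, $\beta_n\leq\beta_{n+1}$.
\end{lem}

\begin{proof}
Let $\tau_1,\tau_2,\tau_3$ be consecutive tangles in a decomposition
realizing $\beta_{n+1}$. Identify the union of their balls with an
M-shaped tube about a planar arc. The tube consists of three arches, and
it stands on $S_t$ inside $U=\{h\geq t\}$. By Lemma \ref{arch} we may
give each $\tau_i$ exactly $c(\tau_i)$ critical points. The tube is
unknotted in $U$, so as before
$c(\tau_1\cup\tau_2\cup\tau_3)\leq c(\tau_1)+c(\tau_2)+c(\tau_3)$. Now
discard the two disks between these tangles.
\end{proof}

\begin{thm}\label{bridge}
Let $K$ be a satellite knot with nontrivial companion $J$ and pattern
$(\hat V,L)$ of index $k$. Then
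$$b(K)=\beta_{b(J)}(\hat V,L).$$
Moreover:

\noindent
1) $b(K)\geq k\cdot b(J)$, with equality if and only if there are $2b(J)$
disjoint meridian disks, each meeting $L$ in $k$ points, that cut the
pattern into trivial tangles;

\noindent
2) there are integers $\delta\geq0$ and $n_0$, depending only on the
pattern, such that $b(K)=k\cdot b(J)+\delta$ whenever $b(J)\geq n_0$.
\end{thm}

\begin{proof}
Position $(V,K)$ as in Remark \ref{normal}. The feet of the arches are
$2m$ meridian disks, so Lemmas \ref{arch} and \ref{merge} give
$b(K)\geq\beta_m\geq\beta_{b(J)}$.

Now take any position of $J$, with $n$ maxima. A thin tube $V$ about $J$
is a union of $2n$ arches. Any homeomorphism $\hat V\to V$ is isotopic to
one that carries a system of disks realizing $\beta_n$ to their feet.
Applying Lemma \ref{arch} in each arch gives $b(K)\leq\beta_n$. This step
is valid for trivial $J$ as well. Taking $n=b(J)$ proves the formula.

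If the disks of a system meet $L$ in $k_1,\dots,k_{2n}$ points, then the
tangles have $\sum k_i$ arcs in all. Hence
$\frac12\sum c(\tau_i)\geq\frac12\sum k_i\geq kn$, and 1) follows.

Parallel copies of a disk with $k$ points show that
$\delta_n=\beta_n-kn\geq0$ is bounded above. When $n$ exceeds the bound,
a system realizing $\beta_n$ must have some $k_i=k$. Adding two parallel
copies of that disk gives $\delta_{n+1}\leq\delta_n$. So $\delta_n$ is
eventually constant, which is 2).
\end{proof}

\begin{rem}
Additivity follows from the formula. Let $J$ and $L$ be nontrivial. By
Theorem \ref{bridge}, $b(J\#L)$ is unchanged when either summand is
replaced by a knot of the same bridge number. So we may replace both by
sums of trefoils. A sum of $m$ trefoils has bridge number $m+1$, because
its space of Fox $3$-colorings has dimension $m+1$.
\end{rem}

\begin{rem}
The dependence on $b(J)$ need not be linear. For even $r$, arrange the
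$r$ columns of the pretzel link $(3,\dots,3)$ around $\hat V$, and add a
half twist between the two strands that join one column to the next. The
result is a knot $L$ of index two. By 1), $\beta_n=2n$ for $2n\geq r$.
The $3$-colorings of $L$ form a space of dimension $r$, so
$\beta_n\geq b(L)\geq r$ for all $n$. With Lemma \ref{merge} this gives
$b(K)=\max\{2b(J),r\}$.
\end{rem}

We turn to trunk and width. Fix $k\geq2$. The companions are assembled
from six plats, and we need the following theorem of Johnson and Moriah.

\begin{rem}\label{plat}
Let $m\geq3$ and let $n$ be even. Consider a braid on $2m$ strands made
of $n-1$ rows. Each odd row is a product of powers of
$\sigma_2,\sigma_4,\dots,\sigma_{2m-2}$, and each even row is a product
of powers of $\sigma_1,\sigma_3,\dots,\sigma_{2m-1}$. Suppose that all
exponents have absolute value at least $3$. Then the bridge sphere of the
plat closure has distance $\lceil n/(2(m-2))\rceil$
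\cite[Theorem 1.2]{JM}. Here distance is measured in the curve complex of
the punctured sphere, between the boundaries of compressing disks on one
side and those on the other. With exponents $3$ and $6$ alone we can
therefore realize any permutation of the strands, and make the distance
as large as we wish.
\end{rem}

\begin{defn}
Let $G$ be the graph with vertices $A,B,C,D,Y,Z$ and the following edges.
There are bundles $AB$, $BC$, $CD$ of three parallel edges each, bundles
$CY$, $CZ$ of $60k$ parallel edges each, and a single edge $\epsilon$
from $A$ to $D$. All degrees are even, and any set of edges that
disconnects $G$ has at least four members.

Draw $G$ in a vertical plane as in fig.~1. The vertices are boxes at
disjoint heights, in the ascending order $A,Y,C,Z,D,B$. Thicken the box
$v$ to a ball $X_v$, and choose a large even number $p_v$. In each of
$X_A,X_Y,X_C$, draw $p_v$ vertical \underline{strands}. Join them in
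adjacent pairs by cups at the bottom. Let the leftmost $\deg v$ strands
leave at the top as the edges of $G$, and join the others in adjacent
pairs by caps. Do the same upside down in $X_Z,X_D,X_B$, keeping the
names cup and cap for the inverted arcs. The result is a link $J_0$
without crossings.
\end{defn}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (0,0) rectangle (1.4,0.5);     \node at (0.7,0.25) {$A$};
\draw (5,1.3) rectangle (6,1.8);     \node at (5.5,1.55) {$Y$};
\draw (2,2.2) rectangle (4.6,2.7);   \node at (3.3,2.45) {$C$};
\draw (3.6,4) rectangle (4.6,4.5);   \node at (4.1,4.25) {$Z$};
\draw (2.7,5.9) rectangle (4.2,6.4); \node at (3.45,6.15) {$D$};
\draw (0,6.8) rectangle (2.6,7.3);   \node at (1.3,7.05) {$B$};
\draw[line width=2pt] (0.3,0.5)--(0.3,6.8);
\draw[line width=2pt] (2.2,2.7)--(2.2,6.8);
\draw[line width=2pt] (3,2.7)--(3,5.9);
\draw[line width=2pt] (3.9,2.7)--(3.9,4);
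\draw[line width=2pt,rounded corners]
 (4.3,2.7)--(4.3,3)--(5.5,3)--(5.5,1.8);
\draw[rounded corners]
 (1.1,0.5)--(1.1,0.75)--(6.6,1.1)--(6.6,4.9)--(3.8,5.5)--(3.8,5.9);
\draw[dashed,rounded corners] (0.7,0.5)--(0.7,3.4)--(1.85,3.4);
\draw[dashed] (2.2,3.4) ellipse (0.35 and 0.15);
\draw[dashed,rounded corners] (3.4,5.9)--(3.4,5.2)--(2.55,5.2);
\draw[dashed] (2.2,5.2) ellipse (0.35 and 0.15);
\node at (0.05,4.3) {$3$}; \node at (1.95,4.3) {$3$};
\node at (2.75,4.3) {$3$}; \node at (4.35,3.6) {$60k$};
\node at (5.95,2.4) {$60k$}; \node at (6.85,3.3) {$\epsilon$};
\end{tikzpicture}

fig.~1. The graph $G$. The lassos of Lemma \ref{lasso} are dashed.
\end{figure}

\begin{defn}\label{J}
Set $\Lambda=(\sum p_v)^2$. Obtain $J$ from $J_0$ by replacing the
strands in each $X_v$ by a braid as in Remark \ref{plat}, with exponents
$3$ and $6$ and distance at least $6\Lambda+8$. The components of
$J\cap X_v$ are the \underline{long arcs} at $v$. By the choice of
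permutation, the cups can be made to join the far ends of the strands in
any pairing. We choose the permutations so that $J$ is a knot that
follows an Euler circuit of $G$, and so that the cups in $X_v$ are shared
as evenly as possible among the $(\deg v)/2$ long arcs.
\end{defn}

The constants implicit in $O(\cdot)$ below are independent of the braids.
They are also independent of the $p_v$, except through the ratios
$\omega_v$ fixed in Lemma \ref{count}.

\begin{lem}\label{lasso}
(The Lasso Lemma) Set
$$(a_A,a_Y,a_C,a_Z,a_D,a_B)=(0,\ 4,\ 60k+4,\ 10-2/k,\ 6,\ 0).$$
There is a satellite $K$ with companion $J$ and index $k$ such that, when
all $p_v$ are large,
$$\trunk(K)\leq k\max_v(p_v+a_v),\qquad
w(K)\leq k^2\sum_v\bigl(\tfrac12p_v^2+p_va_v\bigr)+O(1).$$
\end{lem}

\begin{proof}
Each bundle lies in a planar ribbon. The boxes and ribbons form a disk,
since $G-\epsilon$ becomes a tree when parallel edges are identified.
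Thicken this disk to a ball $\Omega$ containing the $X_v$. The
complementary ball $\Omega'$ meets $J$ in an unknotted subarc of
$\epsilon$. Let $T$ be a thin tube in $\Omega$ about the arc
$J\cap\Omega$. Then $V=\Omega'\cup T$ is a solid torus with core $J$.

In $T$, let $K$ consist of $k$ parallel copies of $J\cap\Omega$, with a
braid $\theta$ inserted along a monotone stretch. We choose $\theta$
below. In $\Omega'$, let $K$ consist of $k-2$ parallel copies of
$\epsilon$ and two lassos. The lower lasso leaves $A$ next to $\epsilon$,
rises to a height between those of $C$ and $Z$, circles the bundle $BC$
once, and returns alongside itself. The upper lasso leaves $D$ next to
$\epsilon$, descends to a height between those of $Z$ and $D$, passes in
front of $CD$, circles $BC$ once, and returns alongside itself.

A level through the braid in $X_v$ meets $K$ in $k(p_v+a_v)$ points. For
$v=Z$ this uses the fact that neither lasso meets the level. Across the
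heights of $X_v$ the count rises from $O(1)$ to this value and falls back
to $O(1)$, which contributes $\frac12k^2(p_v+a_v)^2+O(1)$ to the width.
At all other heights there are $O(1)$ critical points, and the counts are
$O(1)$. This gives the two estimates. It remains to choose $\theta$ so
that $K$ is a knot and its index is not less than $k$.

\vspace{1mm}
Claim: There is a homomorphism from $\pi_1(\Omega'-K)$ to the symmetric
group on $k+1$ letters that sends meridians of $K$ to transpositions, and
sends the boundaries of the two disks $T\cap\Omega'$ to $(k+1)$-cycles.
\vspace{1mm}

Shrink $\Omega$ to an arc $\lambda$ that runs from $A$ up to $B$, down to
$C$ and up to $D$. Then $\pi_1(\Omega'-K)$ is the group of the spatial
graph formed by $\lambda$, a loop at each of its ends, and $k-2$ further
edges. The level of $Z$ meets this graph in three points of $\lambda$ and
one point of each further edge. Let $g_1,g_2,g_3,y_1,\dots,y_{k-2}$ be
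the standard meridians of these points from left to right, so that
$g_1g_2g_3y_1\cdots y_{k-2}=1$.

Use Wirtinger presentations for the two halves. In the lower half we may
freely assign values to $g_2$ and the $y_i$, and a transposition $x$ to
the arc of the loop that passes over $\lambda$. The other arc of the loop
receives a conjugate of $x$, and $g_3=xg_2^{-1}x$. The segment of
$\lambda$ leaving $A$ passes over nothing. So the remaining relations
only determine its meridian $g_1$, whose value is the one forced by the
product relation. In the upper half we may likewise assign $g_2$, the
$y_i$ and a transposition $x'$. There $g_1=x'g_2^{-1}x'$, and $g_3$ is
forced by the product relation.

Take $g_2=(1\,2\,\dots\,k+1)$, $x=(1\,2)$ and $x'=(2\,3)$, composing from
right to left. Then $g_2^{-1}x'g_2=x$, so
$$(x'g_2^{-1}x')\,g_2\,(xg_2^{-1}x)=x'g_2^{-1}x.$$
This permutation fixes $1$ and $3$ and permutes the other $k-1$ letters
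cyclically. Its inverse is thus a product of $k-2$ transpositions, which
we take as the $y_i$. The assignments in the two halves now agree. The
boundaries of the two disks are meridians of $\lambda$, so the Claim
follows.

\vspace{1mm}
At each end of $T$, the meridians of $K$ give a factorization of a
$(k+1)$-cycle into $k$ transpositions. By the classical theorem of
Clebsch and Hurwitz \cite{H}, the braid group acts transitively on such
factorizations of a given cycle. So up to conjugation, both
factorizations are carried by braids to
$\bigl((1\,2),(2\,3),\dots,(k\ \,k+1)\bigr)$. This tuple is fixed by
every $\sigma_i^3$. Hence there is a braid $\theta$, with any prescribed
permutation, that matches the two factorizations up to conjugation. The
homomorphism then extends to $\pi_1(V-K)$. Choose the permutation so that
$K$ is connected: starting from the lower lasso, visit the upper lasso
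and then the copies of $\epsilon$ in turn.

A meridian disk of $V$ that meets $K$ in $j$ points now expresses a
$(k+1)$-cycle as a product of $j$ transpositions. Therefore $j\geq k$.
\end{proof}

To bound $\trunk(J)$ and $w(J)$ from below, we show that in any position
of $J$ of moderate trunk the six plats occur at six heights, and that the
edges of $G$ must run between those heights.

\begin{defn}
A disk transverse to $J$ is \underline{small} if it meets $J$ at most
once. A curve in a sphere transverse to $J$ is \underline{essential} if
it bounds no small disk in that sphere. A \underline{swap} replaces a
small disk in a surface by another small disk with the same boundary. The
two disks meet $J$ equally often, because a closed surface meets $J$ an
even number of times.
\end{defn}

\begin{defn}
Let $H_v\subset X_v$ be the sphere enclosing the cups and the braid. It
meets $J$ in $p_v$ points. The \underline{sweepout} of $X_v$ is a function
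$f:X_v\to[0,1]$ of the following kind. The spine $f^{-1}(0)$ is a star
joining a central point to the midpoints of the cups. The spine
$f^{-1}(1)$ is $\partial X_v$ together with an edge to the midpoint of
each cap. Between the spines lies a product $H_v\times(0,1)$, which meets
$J$ in $p_v$ vertical arcs, one for each strand. We write
$H_v^s=f^{-1}(s)$, and use the product to regard curves in $H_v^s$ as
curves in $H_v$.
\end{defn}

\begin{rem}\label{pieces}
Draw five disjoint circles in the plane of fig.~1: one around each of
$A,D,Y,Z$, and one around $A$, $B$ and the bundle $AB$. The last meets
$G$ only in $BC$ and $\epsilon$. The corresponding spheres cut $S^3$ into
six pieces $M_v$, with $X_v\subset\operatorname{int}M_v$. Let
$\mathcal D_0$ and $\mathcal D_1$ be the sets of essential curves in $H_v$
that bound small disks in $M_v$ inside and outside $H_v$, respectively.
We claim that their distance $d$ satisfies $d\geq6\Lambda+6$.

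Fill the balls of $S^3-M_v$ with crossingless planar arcs so that the
edges leaving $X_v$ become joined in adjacent pairs. For $v=B$ or $C$,
the third edge is joined to the fourth by way of $\epsilon\cap M_v$. The
result is the plat closure of the braid at $v$, with bridge sphere $H_v$.
A once-punctured disk in a trivial tangle is disjoint from some
compressing disk, as one sees by surgering a compressing disk along
unpunctured innermost and outermost subdisks. So $d$ is at least the
distance of the plat minus two.
\end{rem}

\begin{lem}\label{barrier}
(The Barrier Lemma) Let $S$ be a union of disjoint spheres with
$|S\cap J|\leq2\Lambda$, in general position with respect to $J$ and the
sweepout of $X_v$. Then some $H_v^s$ meets $S$ transversely and only in
curves that are inessential in $H_v^s$.
\end{lem}

\begin{proof}
We run the argument twice. On the first run, $S$ is instead a small disk
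properly embedded in $M_v$.

Suppose that the conclusion fails. Call $s$ regular if $H_v^s$ is
transverse to $S$ and misses $S\cap J$. For regular $s$, let
$\mathcal C(s)$ be the nonempty set of curves of $S\cap H_v^s$ that are
essential in $H_v^s$. Let $\rho(s)$ be the least distance from
$\mathcal D_0$ to a curve in $\mathcal C(s)$.

The curves just before and just after a nonregular value can be made
disjoint in $H_v$, so $\rho$ changes in steps of at most one. For $s$
near $0$ the curves are meridians of edges of the star, so $\rho(s)=0$.
For $s$ near $1$ they miss a meridian of an edge of the other spine, so
$\rho(s)\geq d-1$. Choose regular values $s_0<s_1$ with $\rho(s_0)=1$,
$\rho(s_1)=d-2$, and $1\leq\rho\leq d-2$ in between. On this interval
$\mathcal C(s)$ contains no member of $\mathcal D_0\cup\mathcal D_1$.

\vspace{1mm}
Claim: For regular $s\in[s_0,s_1]$, no curve in $\mathcal C(s)$ bounds a
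small disk in $S$.
\vspace{1mm}

Otherwise take an innermost such disk. Its interior meets $H_v^s$ in
inessential curves, which can be removed by swaps. On the first run the
resulting disk lies in $M_v$. Its boundary then belongs to
$\mathcal D_0\cup\mathcal D_1$, a contradiction.

\vspace{1mm}
Cut $S\cap f^{-1}[s_0,s_1]$ along regular levels into disks, annuli, pairs
of pants and once-punctured annuli. Call a piece of either of the last
two kinds substantial if none of its boundary curves bounds a disk in
$S-J$. By Euler characteristic there are at most $|S\cap J|$ substantial
pieces.

For each $j$ with $3\leq j\leq d-3$, one of the cutting curves, say
$\gamma$, is essential in $H_v$ and has distance exactly $j$ from
$\mathcal D_0$. Consider a piece adjacent to $\gamma$ that is not
substantial. By the Claim it is either an annulus, or a pair of pants in
which another boundary curve bounds a disk in $S-J$. By the Claim and
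parity, such a curve also bounds a disk in $H_v-J$. In both cases the
remaining boundary curve of the piece is isotopic to $\gamma$ in $H_v-J$.

Cross the piece and repeat. We never return to a curve, because $S$ is
planar. We never reach the levels $s_0$ and $s_1$, where the distances
from $\mathcal D_0$ are at most $2$ and at least $d-2$. So we arrive at a
substantial piece with a boundary curve at distance $j$. Hence
$d-5\leq3|S\cap J|\leq6\Lambda$, contrary to Remark \ref{pieces}. This
completes the first run.

It follows that no essential curve in a sphere $F\subset\partial M_v$
bounds a small disk in $M_v$. Indeed, by the first run and swaps, such a
disk $\Delta$ could be made disjoint from some $H_v^s$. The side of
$\Delta$ away from $H_v^s$ contains $j\geq2$ points of $F\cap J$. Apart
from at most one point on $\epsilon$, these are joined to $H_v^s$ by
disjoint arcs of $J$ in $M_v$. So $|\Delta\cap J|\geq j-1$, and parity
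gives $|\Delta\cap J|\geq j\geq2$, a contradiction.

This holds for all six pieces. On the second run, therefore, the small
disk in the proof of the Claim can be made disjoint from the five spheres
by further swaps. It then lies in $M_v$, and the rest of the argument is
unchanged.
\end{proof}

Now put $J$ in an arbitrary position of trunk at most $\Lambda$. The
balls $X_v$ and their sweepouts are carried along by the isotopy. Write
$n(t)=|S_t\cap J|$.

\begin{lem}\label{span}
(The Spanning Lemma) After a small perturbation of $h$, there are
distinct regular values $t_v$ and spheres $R_v\subset H_v\times(0,1)$
such that

\noindent
1) $R_v$ separates the ends of this product, and so meets every strand;

\noindent
2) $R_v$ is the union of a connected subsurface $Q_v$ of $S_{t_v}$ and
small disks attached to its boundary curves.
\end{lem}

\begin{proof}
Make $(f,h)$ generic, as for the Rubinstein--Scharlemann graphic
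\cite{KS}. Each set $H_v^s\cap S_t$ is then a $1$-manifold away from at
most two points, which are isolated points, cusps or vertices of valence
four. It also contains at most two points of $J$. So each component of a
regular neighborhood of this set in $H_v^s$ has at most four boundary
curves and at most two punctures. Since $p_v>6$, it follows that $H_v^s$
contains an essential curve disjoint from $S_t$. We may also assume that
$h$ is not constant on any edge of a spine.

Say that $H_v^s$ is mostly below $t$ if $H_v^s\cap\{h\geq t\}$ lies in the
interiors of disjoint small disks in $H_v^s$. Define mostly above in the
same way. Let $I_-$ be the set of $t$ for which some $H_v^s$ is mostly
below $t$, and let $I_+$ be the set for which some $H_v^s$ is mostly above
$t$. Both sets are open and nonempty.

\vspace{1mm}
Claim: Every real number $t$ lies in $I_-\cup I_+$.
\vspace{1mm}

We may assume that $S_t$ is a sphere. There is an $\eta>0$ such that every
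$H_v^s$ contains an essential curve missing the slab $|h-t|\leq\eta$. For
$s$ near $0$ or $1$, use a meridian of an edge of the spine, near a point
where $h\neq t$. For the other values of $s$, use the first paragraph and
compactness.

Let $S$ consist of two level spheres in the slab, one on each side of
$S_t$, perturbed into general position. Choose $H_v^s$ by Lemma
\ref{barrier}, and remove from it the small disks bounded by the curves
of $S\cap H_v^s$. What remains is connected, misses $S$, and meets every
essential curve of $H_v^s$. So it cannot lie between the two spheres. It
lies below both or above both, and the Claim follows.

\vspace{1mm}
Since $\mathbf R$ is connected, the open set $I_-\cap I_+$ is nonempty.
Choose a generic $t_v$ in it. Choose generic $s_-\neq s_+$ with
$H_v^{s_-}$ mostly below $t_v$ and $H_v^{s_+}$ mostly above $t_v$, and let
$\Pi$ be the product region between these spheres. Take an arc across
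$\Pi$ whose endpoints lie outside the small disks. It meets $S_{t_v}$ an
odd number of times. So it meets some component $Q_v$ of
$S_{t_v}\cap\Pi$ an odd number of times. Each boundary curve of $Q_v$
bounds a small disk in $\partial\Pi$. Push these disks slightly out of
$\Pi$ so that they become disjoint, and attach them to $Q_v$. The
resulting sphere $R_v$ separates the ends of the product.
\end{proof}

\begin{defn}
The \underline{excess} at $v$ is $e_v=n(t_v)-p_v$. An edge of $G$ from
$u$ to $u'$ \underline{passes} $v$ if $t_v$ lies strictly between $t_u$
and $t_{u'}$. Let $\kappa_v$ be the number of edges that pass $v$.
\end{defn}

\begin{lem}\label{anchor}
(The Anchor Lemma) Every $e_v$ is nonnegative. Suppose that, for every
$v$, each long arc at $v$ has more than $e_v$ strands. Then
$e_v\geq\frac23\kappa_v$ for all $v$, and $e_v\geq\kappa_v$ for
$v\neq A,D$.
\end{lem}

\begin{proof}
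Label each point of $J\cap R_v$ with the letter $v$, and read the labels
along $J$. The resulting cyclic word consists of blocks, one for each
long arc. Each block has at least as many letters as its arc has strands.
The changes of letter correspond to the edges of $G$.

Consider all systems of six disjoint spheres $R_v$ that satisfy 2) of
Lemma \ref{span} and give this cyclic word. They need not lie in the
$X_v$. Call the attached small disks lids, and keep them in general
position with respect to the six levels $S_{t_u}$. Choose a system that
minimizes the number of curves in which the lids meet these levels,
counting the boundaries of the lids. The boundary of a lid of $R_v$ also
bounds a disk in $S_{t_v}-\operatorname{int}Q_v$, which we call the disk
opposite the lid.

\vspace{1mm}
Claim: The disk $\Delta$ opposite a punctured lid meets $J$ at least
three times.
\vspace{1mm}

By parity, the alternative is that it meets $J$ once. Among the curves in
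which $\Delta$ meets lids, including $\partial\Delta$, take one that is
innermost in $\Delta$. It bounds a small disk $\delta\subset\Delta$ and a
small disk $\delta'$ in a lid of some $R_u$. Swap $\delta'$ for $\delta$.
If $\delta=\Delta$, add it to $Q_v$. Otherwise push it off the level. The
spheres remain disjoint and the number of curves drops.

It remains to check that the word is unchanged. This is clear if $\delta$
is unpunctured. Otherwise the sphere $\delta\cup\delta'$ cuts $J$ into two
arcs. The set $R_u-\delta'$ and the other five spheres are connected and
miss $\delta\cup\delta'$, so no letter occurs in the interiors of both
arcs. If both interiors contained letters, then two edges would
disconnect $G$. Hence the swap moves one labelled point along an arc that
contains no other. This contradicts minimality and proves the Claim.

\vspace{1mm}
Call the points of $J\cap Q_v$ the anchors at $v$. They lie at height
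$t_v$. Let $m_v$ be the number of punctured lids of $R_v$. There are at
least $p_v-m_v$ anchors at $v$, and the opposite disks are disjoint, so
$$e_v\geq2m_v.$$
In particular $e_v\geq0$, and under our hypothesis every block contains
an anchor.

Cut $J$ into segments at all the anchors. The segments whose ends have
different labels correspond to the edges of $G$. If an edge passes $v$,
then the interior of its segment meets $S_{t_v}$. So
$e_v\geq\kappa_v-m_v$. Together with $e_v\geq2m_v$, this gives
$3e_v\geq2\kappa_v$.

Now let $v\neq A,D$, so that every edge at $v$ has a parallel edge. Let
$z$ be the puncture of a lid of $R_v$, and let $\Delta$ be the opposite
disk. The block of $z$ contains an anchor, so the segment containing $z$
has an end at $v$. If both ends are at $v$, close the segment up by an arc
in $\operatorname{int}Q_v$. If the other end is at $u\neq v$, take a second
segment from $v$ to $u$, and close the two up by arcs in
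$\operatorname{int}Q_v$ and $\operatorname{int}Q_u$.

The closed curve so obtained meets the lid only at $z$. The lid and
$\Delta$ form a $2$-cycle in $S^3$, so the curve also meets $\Delta$. The
arc in $Q_v$ misses $\Delta$, and the arc in $Q_u$ lies on another level.
Therefore $\Delta$ meets a segment that has an end at $v$.

We have found $m_v$ points of $J\cap S_{t_v}$, one in each of these
opposite disks. They are not anchors, and they do not lie on segments
whose edges pass $v$. Hence $n(t_v)\geq(p_v-m_v)+m_v+\kappa_v$.
\end{proof}

\begin{lem}\label{order}
Under the hypothesis of Lemma \ref{anchor}, one of the following holds:

\noindent
1) $e_A\geq1$ or $e_B\geq1$;

\noindent
2) $e_Y\geq5$;

\noindent
3) $e_Y\geq4$ and $e_D\geq40k$;

\noindent
4) $e_Y\geq4$ and $e_Z\geq10$.
\end{lem}

\begin{proof}
Suppose that 1) and 2) fail. Then no edge passes $A$ or $B$. Since $G-A$
and $G-B$ are connected, $t_A$ and $t_B$ are the extreme values among the
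$t_v$. Reversing $h$ if necessary, assume that $t_A$ is the lowest.

The bundle $AB$ passes $Y$, and so does some step of the path $A,D,C,B$.
So $4\leq\kappa_Y\leq e_Y\leq4$. That step must be $\epsilon$, and no
other edge passes $Y$. It follows that $t_C$, $t_D$ and $t_Z$ all exceed
$t_Y$.

If $CY$ or $CZ$ passes $D$, then $\kappa_D\geq60k$ and 3) holds. Otherwise
$t_C<t_D$ and $t_Z<t_D$. If $t_Z<t_C$, then $CY$ passes $Z$. If $t_C<t_Z$,
then $AB$, $BC$, $CD$ and $\epsilon$ all pass $Z$. In either case
$\kappa_Z\geq10$ and 4) holds.
\end{proof}

This is enough for trunk. For width we must also know that different
plats cannot share many critical points.

\begin{lem}\label{count}
(The No Sharing Lemma) Let $p_v=\omega_vN$, where the $\omega_v$ are fixed
positive integers and $N$ is large and even. If a position of $J$ has
width at most $\frac12\sum p_v^2+O(N)$, then every $e_v$ is $O(1)$, and
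the width is at least
$$\sum_v\bigl(\tfrac12p_v^2+p_ve_v\bigr)-O(1).$$
\end{lem}

\begin{proof}
The trunk is at most the width, which is at most $\Lambda$. So the
preceding lemmas apply. Let $\Sigma$ be the double branched cover of $J$.
We denote preimages in $\Sigma$ by a tilde and take homology with
coefficients in $\mathbf Z/3$.

\vspace{1mm}
Claim: There are independent subspaces $U_v\subset H_1(\Sigma)$ of
dimension $(p_v-\deg v)/2$, with $U_v$ contained in the image of
$H_1(\tilde H_v)$.
\vspace{1mm}

We obtain $J$ from $J_0$ by regluing the balls inside the $H_v$ by
products of cubes of half twists. These lift to products of cubes of Dehn
twists, which act trivially on $H_1(\tilde H_v)$. By the Mayer--Vietoris
sequence, it suffices to prove the Claim for $J_0$. In $X_v$ this link has
$(p_v-\deg v)/2$ split circles, one for each cap. Join each of them to an
uncapped strand by an arc in $H_v$ whose interior avoids the planar disks
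that the circles bound. These arcs lift to closed curves. A small sphere
about one of the disks has a lift that meets the corresponding curve once
and misses all the others. So the curves, for all $v$ together, are
independent.

\vspace{1mm}
For regular $t$, let $W_t$ be the image of $H_1(\tilde S_t)$ in
$H_1(\Sigma)$. The surface $\tilde S_t$ bounds, so half of its homology
dies and $2\dim W_t\leq n(t)$. The region between the levels on either
side of a minimum lifts to a product with one $1$-handle attached. So as
$t$ rises through a minimum, $W_t$ is replaced by a subspace that contains
it with codimension at most one. The reverse happens at a maximum.

Let $R_v$ be the sphere constructed in Lemma \ref{span}. The projection
$\tilde R_v\to\tilde H_v$ has degree $\pm1$, so it is onto in homology.
Small disks lift to disks, so $H_1(\tilde R_v)$ is carried by
$\tilde Q_v$. Hence $U_v\subset W_{t_v}$.

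Number the vertices $1,\dots,6$. Put $\Phi_0=0$ and
$\Phi_v=U_1\oplus\dots\oplus U_v$. Let $n_v(t)$ be twice the dimension of
the image of $W_t\cap\Phi_v$ in $\Phi_v/\Phi_{v-1}$. These numbers add up
to $2\dim(W_t\cap\Phi_6)$, so $n_0=n-n_1-\dots-n_6$ is nonnegative. At a
minimum, exactly one of $n_0,\dots,n_6$ increases by two and the others
are constant. At a maximum, exactly one decreases by two and the others
are constant. Also $n_v(t_v)=p_v-\deg v$.

The width is the sum, over the critical points, of the average of $n$ just
below and just above the point. Equivalently, it is a quarter of the total
variation of $n^2=\sum_{i,j}n_in_j$. No two terms of this sum ever move in
opposite directions, and each begins and ends at zero. So the width is at
least $\frac12\sum_{i,j}\max_t\,n_i(t)n_j(t)$. For each fixed $v$, this is
at least
$$\tfrac12\sum_u(p_u-\deg u)^2+(p_v-\deg v)(e_v+\deg v).$$
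The hypothesis now gives $e_v=O(1)$.

It follows that $n_v(t_u)\leq e_u+\deg u=O(1)$ for $u\neq v$. So there are
at least $n(t_v)/2-O(1)$ maxima between $t_v$ and the next of the six
levels above it, or above $t_v$ if there is no next level. The $j$th of
these maxima contributes at least $n(t_v)-2j+1$ to the width. Together
they contribute at least $n(t_v)^2/4-O(1)$. The same holds for the minima
between $t_v$ and the next level below. These twelve sets of critical
points are disjoint. So the width is at least
$\frac12\sum(p_v+e_v)^2-O(1)$.
\end{proof}

\begin{thm}\label{false}
Let $k\geq2$.

\noindent
1) There are satellite knots $K$ with nontrivial companion $J$ and index
$k$ such that $\trunk(K)\leq k\cdot\trunk(J)-2$.

\noindent
2) There are satellite knots $K$ with nontrivial companion $J$ and index
$k$ such that $w(K)<k^2\cdot w(J)$. The difference can be made arbitrarily
large.
\end{thm}

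\begin{proof}
Let $N$ be large and even. We take $J$ from Definition \ref{J} and $K$
from Lemma \ref{lasso}. In both parts, the lower bound obtained for $J$
shows that $J$ is nontrivial.

For 1), set
$$p_A=p_B=N-2,\quad p_Y=N-6,\quad p_C=N-60k-6,$$
$$p_Z=N-10,\quad p_D=N-8.$$
Then $p_v+a_v=N-2$ for $v\neq Z$, and $p_Z+a_Z=N-2/k$. So
$\trunk(K)\leq kN-2$.

Suppose that $J$ has a position of trunk at most $N-2$. Then every $e_v$
is at most $60k+4$, so Lemma \ref{order} applies. Each of its four cases
gives a vertex $v$ with $p_v+e_v\geq N-1$, a contradiction. Since trunks
are even, $\trunk(J)\geq N$.

For 2), put $q=60k+4$ and set
$$p_C=N,\quad p_D=qN,\quad p_Z=4kqN,\quad p_Y=40kqN,\quad
p_A=p_B=200kqN.$$
The terms for $Y$, $C$, $Z$ and $D$ give
$$\sum p_va_v=\bigl(160k+1+(40k-8)+6\bigr)qN=(200k-1)qN.$$
So by Lemma \ref{lasso},
$$w(K)\leq k^2\Bigl(\tfrac12\sum p_v^2+(200k-1)qN\Bigr)+O(1).$$

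We claim that
$$w(J)\geq\tfrac12\sum p_v^2+200kqN-O(1).$$
Take a position realizing $w(J)$. We may assume that its width is at most
$\frac12\sum p_v^2+200kqN$. By Lemma \ref{count} the $e_v$ are bounded, so
Lemma \ref{order} applies. Each of its four cases gives
$\sum p_ve_v\geq200kqN$, and the claim follows from Lemma \ref{count}.
Therefore
$$k^2\cdot w(J)-w(K)\geq k^2qN-O(1),$$
which tends to infinity with $N$.
\end{proof}

\end{document}
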